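\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathcal{D}}
\newcommand\HH{\mathcal{H}}
\newcommand{\bra}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Decay for Dirac in Aharonov--Bohm fields]{Dispersive estimates for the massless Dirac equation in an Aharonov--Bohm field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the time decay estimates of Cacciafesta, D'Ancona, Yin and Zhang for the massless Dirac equation in an Aharonov--Bohm field. The main point is that no cancellation between angular modes is needed: the absolute values of the frequency localized partial wave kernels add up to $O(|t|^{-1/2})$. We read this off the classical Lipschitz--Hankel integral. The five lowest modes, among them the singular one, are treated by a one dimensional Sobolev estimate. Strichartz estimates follow without Littlewood--Paley theory.
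\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Aharonov--Bohm potential \cite{AB} has the same homogeneity as the massless Dirac operator, so it cannot be treated as a lower order term. Cacciafesta, D'Ancona, Yin and Zhang \cite{CDYZ} found that the flow still decays at the free rate, once the singularity of one angular mode is taken into account. The aim of this paper is to prove their theorem by a short and direct argument. We first describe the operator and the earlier work.

\subsection{The Dirac operator with Aharonov--Bohm potential}
Fix a flux $\alpha\in(0,1)$, let $A(x)=\alpha|x|^{-2}(-x_2,x_1)$, and consider
\[
\D_A=\sigma_1(-i\partial_1-A^1)+\sigma_2(-i\partial_2-A^2),\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
In polar coordinates a spinor $f\in L^2(\R^2;\C^2)$ has the orthogonal expansion
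\begin{equation}\label{eq:modes}
f=\sum_{k\in\Z}P_kf,\qquad P_kf=\Phi_k(\theta)f_k(r),\qquad
\Phi_k(\theta)=\tfrac1{\sqrt{2\pi}}\diag\big(e^{ik\theta},e^{i(k+1)\theta}\big),
\end{equation}
and $\D_A$ acts on $f_k\in L^2(rdr)^2$ as
\[
d_k=-i\begin{pmatrix}0&\partial_r+\frac{k+1-\alpha}{r}\\[2pt] \partial_r-\frac{k-\alpha}{r}&0\end{pmatrix}.
\]
There is a one parameter family of self-adjoint realizations of $\D_A$, see \cite{Ge}. We write $\D=\bigoplus_kd_k$ for the distinguished one, which is called $\D_{A,\gamma}$ in \cite{CDYZ}. It is defined by $D(d_k)=X^2$ for $k\ne0$ and
\[
D(d_0)=\begin{cases}X^2+\C\,(K_\alpha,0)^T&\text{if }\alpha\le\frac12,\\
X^2+\C\,(0,K_{1-\alpha})^T&\text{if }\alpha>\frac12,\end{cases}
\]
where $X=\{\phi:\phi,\phi',\phi/r\in L^2(rdr)\}$ and $K_\nu$ is the Macdonald function. Thus $P_0f$ is the \emph{singular component} of $f$, and $P_\bot f=f-P_0f$ is the \emph{regular component}.

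\subsection{The time dependent problem}
For the scalar Aharonov--Bohm Hamiltonian, time decay is due to Fanelli, Felli, Fontelos and Primo \cite{FFFP} for the Schr\"odinger equation, to Fanelli, Zhang and Zheng \cite{FZZ} for the wave equation, and to Gao, Yin, Zhang and Zheng \cite{GYZZ} for the Klein--Gordon equation. For the Dirac equation, local smoothing and generalized Strichartz estimates appear in \cite{CF,CYZ}, and pointwise decay in \cite{CDYZ}. Cosmic strings and the massive equation were then studied in \cite{DYZ} and \cite{CDYZ2}.

In \cite{CDYZ} the regular component is reduced to the scalar Hamiltonian. Its Schr\"odinger and heat kernels are computed by Poisson summation, and their geometric and diffractive parts are estimated. Bernstein inequalities and a subordination formula then lead back to the wave flow. The singular component is handled by the asymptotic expansion of Bessel functions and a division of the $(t,r_1,r_2)$ space into regions. None of these steps is needed below.

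\subsection{Main results}
Set $\beta=\min\{\alpha,1-\alpha\}$, $q(\alpha)=2/\beta$ and, for $j\in\Z$,
\begin{equation}\label{eq:W}
W_j(x)=\begin{cases}\diag\big((1+(2^j|x|)^{-\beta})^{-1},\,1\big)&\text{if }\alpha\le\frac12,\\[2pt]
\diag\big(1,\,(1+(2^j|x|)^{-\beta})^{-1}\big)&\text{if }\alpha>\frac12.\end{cases}
\end{equation}
The following is the main theorem of \cite{CDYZ}.

\begin{theorem}[Time decay estimates]\label{thm:decay}
Let $\alpha\in(0,1)$, $\varphi\in C_c^\infty((0,\infty))$ and $2\le q<q(\alpha)$, and write $U_j(t)=e^{it\D}\varphi(2^{-j}|\D|)$. There is a constant $C$ such that, for all $j\in\Z$, $t\in\R$ and $f\in L^2(\R^2;\C^2)$,
\begin{align}
\|U_j(t)P_\bot f\|_{L^\infty}&\le C\,2^{2j}(1+2^j|t|)^{-\frac12}\|f\|_{L^1},\label{est:reg}\\
\|W_jU_j(t)P_0f\|_{L^\infty}&\le C\,2^{2j}(1+2^j|t|)^{-\frac12}\|W_j^{-1}f\|_{L^1},\label{est:sing}\\
\|U_j(t)P_0f\|_{L^q}&\le C\,2^{2j(1-\frac2q)}(1+2^j|t|)^{-\frac12(1-\frac2q)}\|f\|_{L^{q'}}.\label{est:q}
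\end{align}
If $\tilde\varphi\in C_c^\infty((0,\infty))$ and $\varphi\tilde\varphi=\varphi$, then on the right hand side $f$ may be replaced by $\tilde\varphi(2^{-j}|\D|)P_\bot f$ in \eqref{est:reg}, and by $\tilde\varphi(2^{-j}|\D|)P_0f$ in \eqref{est:sing} and \eqref{est:q}.
\end{theorem}

\begin{remark}\label{rem:form}
Taking $f=W_jg$ in \eqref{est:sing} gives the symmetric form
\begin{equation}\label{est:sym}
\|W_jU_j(t)P_0W_jg\|_{L^\infty}\le C\,2^{2j}(1+2^j|t|)^{-\frac12}\|g\|_{L^1}
\end{equation}
for every $g\in L^2$, in particular for $g=\tilde\varphi(2^{-j}|\D|)P_0f$. The corresponding line of \cite[Theorem 1.1]{CDYZ} contains two misprints. The weight has $2^j|x|^{-\beta}$ in place of $(2^j|x|)^{-\beta}$, and the cutoff $\tilde\varphi$ is applied to $f$ on the right hand side only. Read literally, that line is false (Remark \ref{rem:false}). What is proved in \cite[Proposition 5.2]{CDYZ} is \eqref{est:sing} with a scalar weight, and the statement in the sequel \cite{CDYZ2} has the form \eqref{eq:W}, \eqref{est:sym}.
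\end{remark}

\begin{remark}
The propagator has off-diagonal entries, see \eqref{eq:prop}, which are missing from \cite[Proposition 4.1]{CDYZ}. They are taken into account in \cite{CDYZ2}, which also refers to a corrigendum that we have not seen. In \cite[Theorem 1.1]{CDYZ2} the right hand side of the regular estimate is the sum of the $L^1$ norms of the positive and negative energy parts of the localized datum. We estimate the off-diagonal entries directly, and so obtain \eqref{est:reg} in its original, stronger form.
\end{remark}

The same tools give the Strichartz estimates of \cite{CDYZ}.

\begin{theorem}[Strichartz estimates]\label{thm:stri}
Let $\alpha\in(0,1)$, $p,q\in[2,\infty]$, $\kappa=1-\frac1p-\frac2q$ and $f\in D(|\D|^\kappa)$.
\begin{enumerate}
\item[(i)] If $\frac2p+\frac1q\le\frac12$ and $(p,q)\ne(4,\infty),(\infty,\infty)$, then
\[\|e^{it\D}P_\bot f\|_{L^p_tL^q_x}\le C\||\D|^\kappa P_\bot f\|_{L^2}.\]
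\item[(ii)] If $\frac1p+\frac1q<\frac12$ and $q<q(\alpha)$, or if $(p,q)=(\infty,2)$, then
\[\|e^{it\D}P_0f\|_{L^p_tL^q_x}\le C\||\D|^\kappa P_0f\|_{L^2}.\]
\item[(iii)] If $\frac1p+\frac1q<\frac12$, $q(\alpha)\le q<\infty$ and $\vartheta>1-\frac{q(\alpha)}q$, then
\[\|W_0^\vartheta e^{it\D}P_0f\|_{L^p_tL^q_x}\le C\|(1+|\D|)^\kappa P_0f\|_{L^2}.\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) includes the flux $\alpha=\frac12$, which is left out in \cite{CDYZ}. The two pairs excluded in (i) belong formally to the range written in \cite[Theorem 1.2]{CDYZ}. They are not reached by the argument given there, and they fail for the free wave equation \cite{FW}.
\end{remark}

\begin{remark}
Several ingredients have been used before. The diagonalization in Section \ref{sec:prop} is the relativistic Hankel transform of \cite{CF,CDYZ}. The Lipschitz--Hankel integral was applied to waves on cones by Cheeger and Taylor \cite{CT}, and their approach underlies the dispersive estimates of \cite{BFM,FZZ}. There one passes to real time and sums the modes exactly. What appears to be new here is that at complex time the modes can be summed in absolute value, with no loss of decay. Writing a multiplier as a superposition of a holomorphic semigroup is a standard device, see \cite{DOS} and \cite[Appendix A]{CDYZ}. Taking a Fourier transform in the radial frequency, as in Lemma \ref{lem:one}, is familiar from Strichartz estimates with angular regularity \cite{St,SSW}. The dyadic summation in Section \ref{sec:stri} is Hedberg's trick \cite{He}.
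\end{remark}

\medskip
{\bf Plan of the paper.}
In Section \ref{sec:prop} we compute the propagator on each mode. Theorem \ref{thm:decay} is proved in Section \ref{sec:decay}, and Theorem \ref{thm:stri} in Section \ref{sec:stri}. We write $\bra t=1+|t|$.

\section{Hankel transform and representation of the propagator}\label{sec:prop}

For $\nu\ge-\frac12$ the Hankel transform
\[
\HH_\nu h(r)=\int_0^\infty J_\nu(r\rho)h(\rho)\,\rho\,d\rho
\]
is a unitary involution of $L^2(rdr)$, see \cite[Chapter VIII]{Ti}. We recall from \cite{Wa} that $x^{-\nu}J_\nu(x)$ is an even entire function which is positive at $0$, that $J_\nu(x)$ and $J_\nu'(x)$ are $O(x^{-1/2})$ as $x\to\infty$, and that
\begin{equation}\label{eq:rec}
\Big(\partial_r\mp\frac\nu r\Big)J_\nu(r\rho)=\mp\rho J_{\nu\pm1}(r\rho).
\end{equation}

Let $\epsilon_k=1$ if $k-\alpha\ge-\frac12$, and $\epsilon_k=-1$ otherwise. Define
\[
\mathbf H_k=\diag\big(\HH_{\epsilon_k(k-\alpha)},\,\HH_{\epsilon_k(k+1-\alpha)}\big).
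\]
The two orders that occur here are $\mu_k$ and $\mu_k+1$, where
\[
\mu_k=k-\alpha\quad(k\ge1),\qquad \mu_0=-\beta,\qquad \mu_k=|k|-1+\alpha\quad(k\le-1).
\]
The only order which is not positive is $\mu_0$. It belongs to the component that carries the weight in \eqref{eq:W}.

\begin{proposition}\label{prop:prop}
We have $d_k=\mathbf H_k\,\epsilon_k\rho\sigma_2\,\mathbf H_k$ for all $k\in\Z$. Consequently
\begin{equation}\label{eq:prop}
e^{itd_k}\varphi(|d_k|)=\mathbf H_k\,\varphi(\rho)
\begin{pmatrix}\cos t\rho&\epsilon_k\sin t\rho\\-\epsilon_k\sin t\rho&\cos t\rho\end{pmatrix}\mathbf H_k .
\end{equation}
\end{proposition}

\begin{proof}
Let $h\in C_c^\infty((0,\infty))$ and $u=\HH_\nu h$. Then $u$ and $u'=\nu u/r-\HH_{\nu+1}(\rho h)$ are square integrable on $r\ge1$, and $u=r^\nu E(r^2)$ with $E$ entire. Hence $u\in X$ if $\nu>0$. If $\nu=-\beta$ then $u\in X+\C K_\beta$, because $K_\beta$ and $K_\beta'$ decay exponentially and $K_\beta=r^{-\beta}E_1(r^2)+r^\beta E_2(r^2)$ with $E_1,E_2$ entire and $E_1(0)\neq0$.

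So $\mathbf H_k$ maps $C_c^\infty((0,\infty))^2$ into $D(d_k)$. By \eqref{eq:rec}, the self-adjoint operator $\mathbf H_kd_k\mathbf H_k$ acts on $C_c^\infty((0,\infty))^2$ as multiplication by $\epsilon_k\rho\sigma_2$. This space is a core for the multiplication operator, so the two operators are equal.
\end{proof}

By \eqref{eq:prop}, each entry of $e^{itd_k}\varphi(|d_k|)$ is a combination of $T_{\nu,\nu'}(t)$ and $T_{\nu,\nu'}(-t)$ with coefficients of modulus $\frac12$. Here $\nu,\nu'\in\{\mu_k,\mu_k+1\}$ are the orders attached to the row and to the column, and
\[
T_{\nu,\nu'}(t)=\HH_\nu\,e^{it\rho}\varphi(\rho)\,\HH_{\nu'}.
\]
The kernel of $T_{\nu,\nu'}(t)$ with respect to $s\,ds$ is
\[
m_{\nu,\nu'}(t,r,s)=\int_0^\infty e^{it\rho}\varphi(\rho)J_\nu(r\rho)J_{\nu'}(s\rho)\,\rho\,d\rho .
\]

\section{Frequency localized decay: proof of Theorem \ref{thm:decay}}\label{sec:decay}

We estimate first all the modes with $|k|\ge3$ together, and then an arbitrary single mode.

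\subsection{The sum of the high modes}
The only special function identities we need are the Lipschitz--Hankel integral \cite[\S13.22]{Wa} and the standard representation \cite[\S7.4]{Le} of the Legendre function. For $\mu,r,s,z>0$ they read
\[
\int_0^\infty e^{-z\rho}J_\mu(r\rho)J_\mu(s\rho)\,d\rho=\frac{Q_{\mu-1/2}(\cosh\eta)}{\pi\sqrt{rs}}
=\frac1{\pi\sqrt{rs}}\int_\eta^\infty\frac{e^{-\mu v}\,dv}{\sqrt{2\cosh v-2\cosh\eta}},
\]
where $\eta>0$ is defined by
\begin{equation}\label{eq:eta}
2rs\cosh\eta=r^2+s^2+z^2 .
\end{equation}
The substitution $v=\eta+2u$ gives
\begin{equation}\label{eq:LH}
\int_0^\infty e^{-z\rho}J_\mu(r\rho)J_\mu(s\rho)\,d\rho
=\frac1\pi\int_0^\infty\frac{e^{-\mu(\eta+2u)}}{\sqrt{rs\,\sinh u\,\sinh(\eta+u)}}\,du .
\end{equation}
This formula extends to $\re z>0$ by analytic continuation. Indeed, $(r^2+s^2+z^2)/2rs$ then lies in $\C\setminus(-\infty,1]$, which is the conformal image under $\cosh$ of the half strip $\{a+ib:a>0,\ |b|<\pi\}$. We take $\eta$ in this half strip, where $\sinh$ has no zeros and so has a holomorphic square root.

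\begin{lemma}\label{lem:key}
Let $r,s>0$ and $t\in\R\setminus\{0\}$, and set
\[
L_{\nu,\nu'}(t,r,s)=\int_0^\infty e^{-(1-it)\rho}J_\nu(r\rho)J_{\nu'}(s\rho)\,\rho^{|\nu-\nu'|}\,d\rho .
\]
There is a number $a=a(t,r,s)>0$ such that, for all $\mu\ge2$ and $\nu,\nu'\in\{\mu,\mu+1\}$,
\begin{equation}\label{eq:key}
|L_{\nu,\nu'}(t,r,s)|\le16\,|t|^{-1/2}\sqrt{a/\mu}\;e^{-\mu a/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=1-it$, and let $\eta=a+ib$ be given by \eqref{eq:eta}. The number $\eta$ is symmetric in $r$ and $s$, and the right hand side of \eqref{eq:key} decreases in $\mu$. It is therefore enough to consider $L_{\mu,\mu}$ and $L_{\mu+1,\mu}$.

\smallskip
\underline{The diagonal term.}
The imaginary part of \eqref{eq:eta} is $rs\sinh a\sin b=-t$. Since
\begin{equation}\label{eq:sinh}
|\sinh\eta|^2=\sinh^2a+\sin^2b\ge\cosh^2a\,\sin^2b,
\end{equation}
we obtain the inequality which produces the time decay:
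\begin{equation}\label{eq:t}
\frac{|t|}{rs|\sinh\eta|}\le\tanh a\le a .
\end{equation}
We also have $\sinh u\ge u$, and $|\sinh(\eta+u)|\ge|\sinh\eta|$ by the equality in \eqref{eq:sinh}. Hence the integrand $I(u)$ on the right of \eqref{eq:LH} satisfies
\begin{equation}\label{eq:I}
\frac1\pi\int_0^\infty|I(u)|\,du\le\frac{e^{-\mu a}}\pi\sqrt{\frac a{|t|}}\int_0^\infty\frac{e^{-2\mu u}}{\sqrt u}\,du
\le|t|^{-1/2}\sqrt{a/\mu}\;e^{-\mu a}.
\end{equation}
This proves \eqref{eq:key} for $L_{\mu,\mu}$.

\smallskip
\underline{The off-diagonal term.}
By \eqref{eq:rec} we have $L_{\mu+1,\mu}=(\frac\mu r-\partial_r)L_{\mu,\mu}$. This operation multiplies $I(u)$ by
\[
M=\frac{\mu+\frac12}r+\Big(\mu+\frac12\coth(\eta+u)\Big)\partial_r\eta .
\]
We claim that
\begin{equation}\label{eq:claim}
\frac1r\le\sinh a,\qquad \frac1s\le\sinh a,\qquad|\partial_r\eta|\le3\sinh a .
\end{equation}
Granting this, and using $|\coth(\eta+u)|\le\coth a$ and $\mu\ge2$, we find
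\[
|M|\le\big(4\mu+\tfrac12\big)\sinh a+\tfrac32\cosh a\le(4\mu a+2)e^a\le16\,e^{3\mu a/4}.
\]
Together with \eqref{eq:I}, this justifies differentiation under the integral sign and gives \eqref{eq:key}.

To prove \eqref{eq:claim}, rewrite \eqref{eq:eta} as
\begin{equation}\label{eq:squares}
z^2=\zeta_1^2+\zeta_2^2,\qquad\zeta_1=r\sinh\eta,\quad\zeta_2=i(s-r\cosh\eta).
\end{equation}
Since $2(\re\zeta)^2=|\zeta^2|+\re(\zeta^2)$ for every $\zeta\in\C$, the triangle inequality yields
\[
1=(\re z)^2\le(\re\zeta_1)^2+(\re\zeta_2)^2=r^2\sinh^2a\,(\cos^2b+\sin^2b).
\]
This is the first inequality, and the second follows by symmetry. Next, differentiating \eqref{eq:eta} gives $rs\sinh\eta\,\partial_r\eta=r-s\cosh\eta$. By \eqref{eq:squares} with $r$ and $s$ exchanged, the square of the right hand side is $s^2\sinh^2\eta-z^2$. Therefore
\[
|\partial_r\eta|\le\frac1r+\frac1{rs|\sinh\eta|}+\frac{|t|}{rs|\sinh\eta|}.
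\]
Each term is at most $\sinh a$, by the first two inequalities, by $|\sinh\eta|\ge\sinh a$ and by \eqref{eq:t}.
\end{proof}

The integral of the right hand side of \eqref{eq:key} with respect to $\mu$ does not depend on $a$. This is why the modes can be summed uniformly in $r$ and $s$.

\begin{proposition}\label{prop:high}
For all $r,s>0$ and $t\in\R$,
\begin{equation}\label{eq:high}
\sum_{|k|\ge3}\ \sum_{\nu,\nu'\in\{\mu_k,\mu_k+1\}}|m_{\nu,\nu'}(t,r,s)|\le C_\varphi\bra t^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The orders $\mu_k$ with $|k|\ge3$ form two arithmetic progressions of step one in $[2,\infty)$. By the integral test, for every $a>0$,
\[
\sum_{|k|\ge3}\sqrt{a/\mu_k}\;e^{-\mu_ka/4}\le2\int_0^\infty\sqrt{a/\mu}\;e^{-\mu a/4}\,d\mu=4\sqrt\pi .
\]
For $n=0,1$, Fourier inversion gives a Schwartz function $\psi_n$ such that $\rho^{1-n}e^\rho\varphi(\rho)=\int_\R\psi_n(\tau)e^{i\tau\rho}\,d\tau$. Then
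\[
m_{\nu,\nu'}(t,r,s)=\int_\R\psi_{|\nu-\nu'|}(\tau)\,L_{\nu,\nu'}(t+\tau,r,s)\,d\tau .
\]
By Lemma \ref{lem:key}, the sum in \eqref{eq:high} is at most
\[
C\int_\R\big(|\psi_0(\tau)|+|\psi_1(\tau)|\big)|t+\tau|^{-1/2}\,d\tau\le C_\varphi\bra t^{-1/2}.\qedhere
\]
\end{proof}

\subsection{A single mode}
Let $2\le q\le\infty$ and $\delta=\frac12-\frac1q$. Given $\nu\ge-\frac12$, we call a bounded positive weight $w$ \emph{$(\nu,q)$-admissible} if $w(r)r^\nu\in L^q((0,1),rdr)$. We use the ordinary Sobolev norms $\|g\|_{H^\delta}=\|\bra\tau^\delta\hat g(\tau)\|_{L^2(\R)}$ in the variable $\rho$. Constants may now depend on $q$, on the orders, on the weights and on the cutoffs.

\begin{lemma}\label{lem:one}
Let $w$ be $(\nu,q)$-admissible and $\chi\in C_c^\infty((0,\infty))$. For $g\in L^2(\R)$ and $h\in L^2(rdr)$,
\begin{equation}\label{eq:one}
\|w\HH_\nu(\chi g)\|_{L^q(rdr)}\lesssim\|g\|_{H^{-\delta}},\qquad
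\|\chi\HH_\nu h\|_{H^\delta}\lesssim\|h/w\|_{L^{q'}(rdr)}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\HH_\nu(\chi g)(r)=\int gB_r\,d\rho$ with $B_r(\rho)=\rho\chi(\rho)J_\nu(r\rho)$. For $r\le1$, both $\|B_r\|_{H^0}$ and $\|B_r\|_{H^1}$ are $O(r^\nu)$. For $r\ge1$, they are $O(r^{-1/2})$ and $O(r^{1/2})$ respectively. Since $\|B_r\|_{H^{1/2}}^2\le\|B_r\|_{H^0}\|B_r\|_{H^1}$, it follows that
\[
|\HH_\nu(\chi g)(r)|\lesssim\min\{1,r\}^\nu\,\|g\|_{H^{-1/2}}.
\]
As $\delta\le\frac12$, this proves the first estimate on the region $r\le1$. On $r\ge1$ we may drop the weight. There the last display is the case $q=\infty$, the unitarity of $\HH_\nu$ gives the case $q=2$, and complex interpolation gives the others.

The second estimate follows from the first by duality, because
\[
\int_\R g\,\chi\HH_\nu h\,d\rho=\int_0^\infty h\,\HH_\nu(\rho^{-1}\chi g)\,r\,dr.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:low}
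If $w$ is $(\nu,q)$-admissible and $\tilde w$ is $(\nu',q)$-admissible, then for $h\in L^2(rdr)$
\[
\|wT_{\nu,\nu'}(t)h\|_{L^q(rdr)}\lesssim\bra t^{-\delta}\|h/\tilde w\|_{L^{q'}(rdr)}.
\]
\end{proposition}

\begin{proof}
Choose $\chi$ equal to $1$ on the support of $\varphi$, and let $g=\chi\HH_{\nu'}h$. Then $T_{\nu,\nu'}(t)h=\HH_\nu(\varphi e^{it\rho}g)$. Multiplication by $e^{it\rho}$ translates $\hat g$, and $\bra t\le\bra\tau\bra{\tau+t}$. So the first estimate in \eqref{eq:one} gives
\begin{equation}\label{eq:transl}
\|wT_{\nu,\nu'}(t)h\|_{L^q(rdr)}\lesssim\|\bra{\tau+t}^{-\delta}\hat g(\tau)\|_{L^2_\tau}\le\bra t^{-\delta}\|g\|_{H^\delta}.
\end{equation}
The second estimate in \eqref{eq:one} finishes the proof.
\end{proof}

\subsection{Proof of \eqref{est:reg}, \eqref{est:sing} and \eqref{est:q}}
Let $S_jf=f(2^j\cdot)$. Proposition \ref{prop:prop} shows that $U_j(t)=S_jU_0(2^jt)S_j^{-1}$, so we may assume $j=0$. The maps $f\mapsto f_k$ and $f_k\mapsto\Phi_kf_k$ in \eqref{eq:modes} are bounded in every $L^p$ norm and commute with $W_0$. Thus Proposition \ref{prop:low} applies, entry by entry, to each operator $U_0(t)P_k$.

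\smallskip
$\bullet$ By Proposition \ref{prop:high}, the integral kernel of $\sum_{3\le|k|\le N}U_0(t)P_k$ is bounded by $C\bra t^{-1/2}$, uniformly in $N$. Letting $N\to\infty$, we get \eqref{est:reg} for the modes $|k|\ge3$. For $k=\pm1,\pm2$ the orders are positive, and we use Proposition \ref{prop:low} with $q=\infty$ and $w=\tilde w=1$. This proves \eqref{est:reg}.

\smallskip
$\bullet$ For $k=0$ the orders are $-\beta$ and $1-\beta$. The corresponding entries of $W_0$ are $(1+r^{-\beta})^{-1}$ and $1$, and they are admissible with $q=\infty$. This proves \eqref{est:sing}.

\smallskip
$\bullet$ If $q<2/\beta$, the weight $1$ is admissible for both of these orders. This proves \eqref{est:q}.

\smallskip
Finally, the substitutions in the last sentence of Theorem \ref{thm:decay} do not change the left hand sides, because $\varphi\tilde\varphi=\varphi$. The proof is complete.\qed

\begin{remark}\label{rem:false}
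We justify the assertion made in Remark \ref{rem:form}. Let $j=t=0$, $\varphi\not\equiv0$ and $\operatorname{supp}\tilde\varphi\subset[\frac12,4]$. Suppose that $\varphi(|\D|)P_0W_0f=0$ for every $f\in L^1\cap L^2$ with $\tilde\varphi(|\D|)P_0f=0$, as the literal statement would imply. Take $f=P_0f$ whose weighted component is $\HH_{-\beta}\psi$, with $\psi\in C_c^\infty((4,\infty))$, and whose other component is zero. By Bessel's equation $|x|^2f\in L^2$, so $f\in L^1$. With $w=(1+r^{-\beta})^{-1}$ and $h=\HH_{-\beta}(|\varphi|^2)$, we get
\[
\int_0^\infty\psi\,\HH_{-\beta}(wh)\,\rho\,d\rho=\int_0^\infty|\varphi|^2\,\HH_{-\beta}(w\HH_{-\beta}\psi)\,\rho\,d\rho=0 .
\]
Thus $\HH_{-\beta}(wh)$ is supported in $[0,4]$, and $r^\beta wh$ extends to an entire function. So does $r^\beta h$, which is positive at $0$. Then $w$ would be analytic at $r=0$, which it is not.
\end{remark}

\section{Strichartz estimates: proof of Theorem \ref{thm:stri}}\label{sec:stri}

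The pair $(\infty,2)$ is the conservation of the $L^2$ norm, and we exclude it from now on. In case (ii) we set $\vartheta=0$. In case (iii) we may decrease $\vartheta$, since $W_0\le1$. As $\beta(1-\frac{q(\alpha)}q)=\beta-\frac2q<\kappa$, we can therefore assume $\beta\vartheta\le\kappa$. We fix $\varphi$ equal to $1$ on $[1,2]$.

\subsection{A single frequency}
We use the following case of \cite[Theorem 1.2]{KT}. If $\|U(t)\|_{L^2\to L^2}\lesssim1$ and $\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim\bra{t-t'}^{-1/2}$, then $\|U(t)f\|_{L^p_tL^q_x}\lesssim\|f\|_{L^2}$ whenever $\frac2p+\frac1q\le\frac12$. By \eqref{est:reg}, with $|\varphi|^2$ in place of $\varphi$, this applies to $U(t)=U_0(t)P_\bot$.

In cases (ii) and (iii) the entries of $W_0^\vartheta$ are admissible for the corresponding orders, because $\beta(1-\vartheta)q<2$. We take the $L^p_t$ norm in the first inequality of \eqref{eq:transl}. Minkowski's inequality and $\delta>\frac1p$ give
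\[
\|wT_{\nu,\nu'}(t)h\|_{L^p_tL^q(rdr)}\lesssim\|\bra\cdot^{-\delta}\|_{L^p}\|\hat g\|_{L^2}\lesssim\|h\|_{L^2(rdr)}.
\]
After scaling we have, in the respective ranges of exponents,
\begin{equation}\label{eq:loc}
\|U_j(t)P_\bot f\|_{L^p_tL^q_x}\lesssim2^{j\kappa}\|f\|_{L^2},\qquad
\|W_j^\vartheta U_j(t)P_0f\|_{L^p_tL^q_x}\lesssim2^{j\kappa}\|f\|_{L^2}.
\end{equation}

\subsection{The sum over frequencies}
Let $f^j=\mathbf 1_{[2^j,2^{j+1})}(|\D|)f$. Then $f=\sum_jf^j$, since $\D$ is injective by Proposition \ref{prop:prop}. In case (i) put $u_j=e^{it\D}P_\bot f^j$ and $c_j=\|P_\bot f^j\|_{L^2}$. In the other two cases put
\[
u_j=W_0^\vartheta e^{it\D}P_0f^j,\qquad c_j=\max\{1,2^{-j\beta\vartheta}\}\|P_0f^j\|_{L^2},
\]
and note that $W_0\le\max\{1,2^{-j\beta}\}W_j$.

The point $(\frac1p,\frac1q)$ is the midpoint of two points $(\frac1{p_\pm},\frac1{q_\pm})$ at which \eqref{eq:loc} holds, with exponents $\kappa\pm\varepsilon$ for some $\varepsilon>0$. In cases (ii) and (iii) it suffices to vary $q$ slightly. In case (i) the point lies in a triangle, it is not a vertex, and $\kappa$ is not constant along any side. Hence
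\[
\|u_j\|_{L^{p_\pm}_tL^{q_\pm}_x}\lesssim2^{j(\kappa\pm\varepsilon)}c_j .
\]
Set $G_\pm=(\sum_j|2^{\mp j\varepsilon}u_j|^2)^{1/2}$. Summing two geometric series, we have pointwise
\[
\sum_j|u_j|\le\sum_j\min\{2^{j\varepsilon}G_+,2^{-j\varepsilon}G_-\}\lesssim(G_+G_-)^{1/2}.
\]
Since $p_\pm,q_\pm\ge2$, the inequalities of H\"older and Minkowski give
\[
\Big\|\sum_ju_j\Big\|_{L^p_tL^q_x}\lesssim\|G_+\|_{L^{p_+}_tL^{q_+}_x}^{1/2}\|G_-\|_{L^{p_-}_tL^{q_-}_x}^{1/2}
\lesssim\Big(\sum_j2^{2j\kappa}c_j^2\Big)^{1/2}.
\]
In each of the three cases the last quantity is bounded by the norm on the right hand side in Theorem \ref{thm:stri}.\qed

\end{document}
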